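\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Single-Dipped Disclosure and Uniqueness]{Single-Dipped Disclosure in Any Dimension\\ and the Uniqueness of Optimal Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolotilin, Corrao, and Wolitzky give conditions under which optimal persuasion with a scalar state and a scalar action is single-dipped. We extend their theorem to states and actions of any dimension: a state in the convex hull of a pool never induces a higher action than the pool does. For scalar actions, we strengthen the conclusion of the strict version of the theorem to uniqueness. If the state has at least two dimensions and the prior has a density, the optimal outcome is unique and deterministic. If the state is scalar, the optimal signal is unique for all preferences covered by that version if and only if the prior has no atom above its lowest state. Uniqueness can fail with two-dimensional actions, and it can fail under the twist condition alone.

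\noindent\emph{JEL Classification:} C78, D82, D83
\end{abstract}
\maketitle

\section{Introduction}

\citet[henceforth KCW]{KCW} study Bayesian persuasion \citep{KG} with non-linear preferences over a scalar state and a scalar action. Their central result, Theorem 4, gives curvature conditions under which optimal disclosure is \emph{single-dipped}: a state that lies between two pooled states never induces a higher action than they do.\footnote{Result numbers refer to the November 2023 version, arXiv:2311.02889.}

That theorem leaves two questions. One is whether it extends beyond the line. KCW list this as an open issue, and note that even the right definition is unclear when the action is multidimensional. The other is whether the optimum is pinned down, since many signals are single-dipped. KCW prove uniqueness (their Theorem 7) when the prior has full support and a density and the solution satisfies a regularity condition, which cannot be read off the primitives. This paper answers both questions.

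First, we extend the theorem to $n$-dimensional states and $d$-dimensional actions, for all $n$ and $d$ (Theorem \ref{t:sd}). Betweenness becomes membership in a convex hull, taken in coordinates that make the receiver's marginal utility affine, and actions are compared coordinatewise. For $d=n=1$ we recover both parts of KCW's Theorem 4.

Second, for scalar actions we show that the strict version of the same hypothesis determines the optimum. If $n\ge2$ and the prior has a density, there is one optimal outcome, and it is deterministic (Theorem \ref{t:monge}). If $n=1$, we find the exact class of priors for which uniqueness is guaranteed: those with no atom above the lowest state (Theorem \ref{t:unique}). Thus the regularity, density, and full-support assumptions can all be removed.

Third, we show that two natural further extensions are false (Proposition \ref{p:limits}). Uniqueness can fail when $d=2$. It also does not follow from KCW's twist condition, even with a smooth positive density, in contrast to what the analogy with \citet{Brenier} suggests.

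Our arguments build on KCW and on the duality theorem of \citet{DK}. In martingale optimal transport, where the distribution of actions is fixed, single-dipped couplings and their uniqueness on the line are due to \citet{BJ}, and \citet{GKL} study when the states paired with an action are in convex position in higher dimensions. In multidimensional persuasion, \citet{MS} give conditions for some optimal signal to be deterministic, and \citet{DK} study objectives that depend on posterior moments. The closest result to Theorem \ref{t:monge} is that of \citet{KX}, who obtain a unique deterministic solution, under sharp conditions on the prior, for the bilinear objective of \citet{RS}. That objective does not satisfy our strict hypothesis, so neither result contains the other. The tangency step in our proof is adapted from the subtwist argument of \citet{CMN}.

\textbf{Organization.} Section \ref{s:model} sets up the model and Section \ref{s:opt} derives optimality conditions. Section \ref{s:sd} treats single-dippedness, Section \ref{s:unique} treats uniqueness, and Section \ref{s:concl} concludes. Examples and proofs are in the appendices.

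\section{Persuasion with Multidimensional States and Actions}\label{s:model}

\subsection{Model}
The state $x$ lies in a compact convex set $\Omega\subset\R^n$ with non-empty interior. The prior is $\phi\in\Delta(\Omega)$, with support $X$. The receiver's action $y$ lies in a compact box $Y\subset\R^d$. The sender's utility is $V(y,x)$, the receiver's is $U(y,x)$, and $u=(u^1,\dots,u^d)=\nabla_yU$. Subscripts on $V$ and $u$ denote derivatives. We write $y'>y$ if $y'\ge y$ and $y'\ne y$, and $y'\gg y$ if the inequality is strict in every coordinate.

\begin{assumption}\label{a:smooth}
$V$ and $u$ are twice continuously differentiable on a neighborhood of $Y\times\Omega$.
\end{assumption}

\begin{assumption}\label{a:foc}
For each $\mu\in\Delta(X)$, the receiver has a unique optimal action $\gamma(\mu)$. It is the only $y\in Y$ with $\int u(y,x)\df\mu(x)=0$, and the symmetric matrix $A_\mu=-\int u_y(\gamma(\mu),x)\df\mu(x)$ is positive definite.
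\end{assumption}

\begin{assumption}\label{a:ord}
$V_y\gg0$, and $u^i_{y_j}\ge0$ for $i\ne j$. If $d=1$, then $\nabla_xu\neq0$, with $u_x>0$ if also $n=1$.
\end{assumption}

So the first-order approach is valid, the sender likes every coordinate of the action, and the receiver regards these coordinates as complements. For $d=n=1$, KCW's assumptions imply ours.

A \emph{signal} is a distribution $\tau\in\Delta(\Delta(X))$ with $\int\mu\df\tau=\phi$. The sender maximizes $\int W\df\tau$, where $W(\mu)=\int V(\gamma(\mu),x)\df\mu(x)$. A signal induces an \emph{outcome} $\pi$, the joint distribution of $(y,x)$. By disintegration, $\pi$ is induced by some signal iff its marginal on states is $\phi$ and $\E_\pi[u(y,x)\mid y]=0$. An outcome is \emph{deterministic} if $y$ is almost surely a function of $x$.

\subsection{Special Cases}
Three cases will illustrate the results.

(1) The \emph{scalar case}: $d=n=1$, as in KCW.

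(2) The \emph{affine receiver case}: $u$ is affine in $x$. For example, the receiver reports the posterior means of some coordinates of the state, and the sender's utility depends on the whole state.

(3) The \emph{additive case}: $d=1$, $\Omega$ is a box, $V=\sum_kV^{(k)}(y,x_k)$, and $u=\sum_ku^{(k)}(y,x_k)$ with $u^{(k)}_{x_k}>0$. In KCW's gerrymandering application, $x$ could describe a precinct in which group $k$ has partisanship $x_k$.

\section{Optimality Conditions}\label{s:opt}

A \emph{price function} is a Lipschitz function $p:X\to\R$ such that
\begin{equation}\label{ZP}
\int p\df\mu\ge W(\mu)\quad\text{for all }\mu\in\Delta(X).\tag{ZP}
\end{equation}
It is \emph{optimal} if $\int p\df\phi$ equals the sender's value. Given an optimal $p$, define the \emph{contact set} and its set of action-state pairs by
\[
\Lambda=\Big\{\mu:\int p\df\mu=W(\mu)\Big\},\qquad
\Gamma^*=\{(\gamma(\mu),x):\mu\in\Lambda,\ x\in\supp\mu\}.
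\]
For each posterior $\mu$, let
\[
q_\mu=A_\mu^{-1}\int V_y(\gamma(\mu),x)\df\mu(x),\qquad
G_\mu(x)=V(\gamma(\mu),x)+q_\mu\cdot u(\gamma(\mu),x).
\]
The function $G_\mu$, defined on all of $\Omega$, is the marginal value of adding state $x$ to posterior $\mu$.

\begin{lemma}\label{l:cs}
An optimal signal and an optimal price function exist. For any optimal $p$:
\begin{enumerate}
\item $\Lambda$ is compact, and $\tau$ is optimal iff $\supp\tau\subset\Lambda$. Each optimal outcome gives probability one to a $\sigma$-compact subset of $\Gamma^*$.
\item If $\mu\in\Lambda$, then $G_\mu\le p$ on $X$, with equality on $\supp\mu$.
\item If $\mu\in\Lambda$ and $\gamma(\eta)=\gamma(\mu)$, then $\eta\in\Lambda$ iff $G_\mu=p$ on $\supp\eta$.
\item $A_\mu^{-1}v\gg0$ whenever $v\gg0$. In particular, $q_\mu\gg0$.
\end{enumerate}
Only part (4) uses Assumption \ref{a:ord}.
\end{lemma}

We fix an optimal $p$ from now on. The formula for $q_\mu$ is the vector form of the one in KCW's Theorem 1, and \citet{MS} use a similar marginal calculation. Unlike in the scalar case, $q_\mu$ need not be a function of the action.\footnote{Take $X=\{(0,0),(0,1)\}$, $u=x_1-y$, and $V=y(1+x_2)$. Both degenerate posteriors are in $\Lambda$ and induce $y=0$, but their multipliers are $1$ and $2$.} So KCW's method of differentiating the multiplier in $y$ is unavailable, and we compare the multipliers of different posteriors instead.

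\section{Single-Dipped Disclosure}\label{s:sd}

\subsection{Definitions}
A \emph{scale} is a twice continuously differentiable map $z:Y\times\Omega\to\R^n$ such that each $z_y=z(y,\cdot)$ is injective, has an invertible Jacobian, and has a convex image. Given a scale, a function $f$ on $\Omega$ is \emph{$y$-convex} (\emph{$y$-affine}) if $f\circ z_y^{-1}$ is convex (affine). The simplest scale is $z(y,x)=x$.

For a set $\Gamma\subset Y\times X$, the \emph{pool} at $y$ is $\Gamma_y=\{x:(y,x)\in\Gamma\}$. This pool \emph{surrounds} a state $x$ if $z_y(x)$ is in the convex hull of $z_y(\Gamma_y\setminus\{x\})$. It is \emph{active} if the linear span of $\{u(y,x):x\in\Gamma_y\}$ contains a vector $v>0$. For $d=1$, a pool is active unless the receiver would choose $y$ at each of its states under full information.

The set $\Gamma$ is \emph{single-dipped} if there are no actions $y<y'$ such that $\Gamma_y$ surrounds a state in $\Gamma_{y'}$. It is \emph{strictly single-dipped} if, in addition, no active pool surrounds one of its own states. An outcome has either property if it gives probability one to a Borel set with that property. For $n=1$, a pool surrounds the states strictly between its members, so strictness says that an active pool has at most two states.

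\subsection{Sufficient Conditions}
Our hypothesis is as follows.

\textbf{Convexity Condition.} \emph{There is a scale $z$ such that, for every $y$, each $u^i(y,\cdot)$ is $y$-affine and the following functions are $y$-convex, for all $i,j,k$:}
\begin{enumerate}
\item[(a)] $V(y',\cdot)-V(y,\cdot)$, $u^i(y',\cdot)$, and $z^k(y',\cdot)$, \emph{for all} $y'>y$;
\item[(b)] $V_{y_j}(y,\cdot)$ \emph{and} $u^i_{y_j}(y,\cdot)$.
\end{enumerate}
The condition holds \emph{strictly} if, in addition, the functions
\begin{equation}\label{e:strict}
V(y',\cdot)-V(y,\cdot)+\sum_iu^i(y',\cdot)\qquad\text{and}\qquad V_{y_j}(y,\cdot)+\sum_iu^i_{y_j}(y,\cdot)
\end{equation}
are strictly $y$-convex for all $y'>y$ and all $j$. It holds \emph{strongly} if it holds strictly and the first function in \eqref{e:strict}, composed with $z_y^{-1}$, has a positive definite Hessian everywhere.

\begin{theorem}\label{t:sd}
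Let $d$ and $n$ be arbitrary. If the convexity condition holds, some optimal outcome is single-dipped. If it holds strictly, then $\Gamma^*$, and therefore every optimal outcome, is strictly single-dipped.
\end{theorem}

To see why, compare posteriors $\mu,\mu'\in\Lambda$ with actions $y<y'$. The gain $G_{\mu'}-G_\mu$ from moving a state to the higher action is $y$-convex. It is non-positive on the states of $\mu$, so under strict convexity it is negative at every state they surround. Next suppose that a pool surrounds one of its own states. Spreading that state over its neighbors leaves the action unchanged but raises every coordinate of the multiplier. In an active pool, this is incompatible with both posteriors earning zero profit.

\begin{remark}\label{r:scalar}
In the scalar case, KCW's Theorem 4 assumes that $u_{yx}(y,x)/u_x(y,x)$ and $V_{yx}(y_2,x)/u_x(y_1,x)$ are increasing in $x$ for $y_1\le y_2$, and for its strict part that one of them is strictly increasing. These hypotheses imply the convexity condition and its strict version, with $z=u$, and Theorem \ref{t:sd} then gives the conclusions of their theorem.
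\end{remark}

In the affine receiver case, take $z=x$. The condition holds (strictly) if each $V_{y_j}$ is (strictly) convex in $x$, and surrounding refers to ordinary convex hulls. In the additive case, take $z^k=u^{(k)}$. The condition holds (strictly) if each pair $(V^{(k)},u^{(k)})$ satisfies KCW's (strict) hypothesis. Here a pool surrounds $x$ whenever it meets every open orthant with vertex $x$.

All results have single-peaked counterparts with the same proofs. One replaces $y'>y$ by $y'<y$, replaces the derivatives in (b) and \eqref{e:strict} by their negatives, and in Theorem \ref{t:unique} reverses the order of states.

\section{Uniqueness}\label{s:unique}

\subsection{Multidimensional States}
Call a subset of $\R^n$ \emph{negligible} if it is covered by countably many Lipschitz images of $\R^{n-1}$. For $n=1$, this means countable.

\begin{theorem}\label{t:monge}
Let the convexity condition hold strictly.
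\begin{enumerate}
\item For all $x$ outside a negligible set, if $x\in\Gamma^*_y\cap\Gamma^*_{y'}$ and $y<y'$, then $\Gamma^*_y=\{x\}$. So if $d=1$, such a state induces at most one action besides $\gamma(\delta_x)$.
\item Let $d=1$ and $n\ge2$. Suppose that $\phi$ has a density, or that the condition holds strongly and $\phi$ vanishes on negligible sets. Then the optimal outcome is unique and deterministic.
\end{enumerate}
\end{theorem}

If a typical state is in two pools, their marginal value functions are tangent there. Their difference is strictly convex, so the higher action is strictly better at every other state, and the lower pool is a singleton. There is at most one singleton pool per action, and for $n\ge2$ the resulting set of states is null. For $n=1$ it need not be null, and indeed the optimal signal randomizes in KCW's Example 3. Thus a second dimension of the state removes the need for randomization.

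Example \ref{ex:circles} exhibits a solution whose pools are concentric circles. It also shows that an atomless prior is not enough when $n=2$.

\subsection{One-Dimensional States}
Although the optimal signal may randomize in the scalar case, we can say exactly which priors guarantee its uniqueness.

\begin{theorem}\label{t:unique}
Let $d=n=1$ and $\Omega=Y=[0,1]$.
\begin{enumerate}
\item Suppose that $\Gamma^*$ is strictly single-dipped. Then all optimal signals coincide on the set of non-degenerate posteriors whose higher state is not an atom of $\phi$. If $\phi$ has no atom above $\min X$, the optimal signal is unique.
\item Suppose that $\phi$ has an atom above $\min X$. Then there is an infinitely differentiable $V$, with $V_y>0$ and $V_{yxx}>0$, such that the problem with $u=x-y$ has more than one optimal outcome.
\end{enumerate}
Hence the optimal signal is unique for all preferences satisfying the strict hypothesis of KCW's Theorem 4 if and only if $\phi$ has no atom above $\min X$.
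\end{theorem}

For part (1), single-dipped pairs cannot cross. As a result, with countably many exceptions, the higher state of a pair belongs to no other posterior, and the prior mass of that state determines the probability of the pair. This avoids the downward induction over actions for which KCW need regularity. For part (2), we start from a problem in which the atom is pooled with lower states. We then add a reward that depends only on the action, chosen so that the sender is just willing to dissolve some of these pools.

\subsection{Limits of Uniqueness}
KCW's \emph{twist condition} for the scalar case requires the vectors $(V_y,u,u_y)(y,x_i)$, $i=1,2,3$, to be linearly independent whenever $x_1<x_2<x_3$ and $u(y,x_1)<0<u(y,x_3)$. It is implied by their strict hypothesis, and it makes every optimal signal pairwise.

\begin{proposition}\label{p:limits}
There can be several optimal outcomes in each of the following cases:
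\begin{enumerate}
\item $d=n=2$, $u=x-y$, the convexity condition holds strongly, and $\phi$ has a density;
\item $d=n=1$, the twist condition holds, and $\phi$ has a smooth positive density on $\Omega$.
\end{enumerate}
\end{proposition}

The two parts are proved by Examples \ref{ex:two} and \ref{ex:twist}.

\section{Conclusion}\label{s:concl}

Single-dipped disclosure is optimal under a convexity condition that makes sense in every dimension. When the action is scalar and the prior has a density, the strict form of that condition also identifies the optimal outcome.

Some questions remain. The convexity condition is sufficient, and we do not claim that it is necessary. For $n\ge2$, we have not found the exact class of priors that guarantees uniqueness. For $d\ge2$, Example \ref{ex:two} shows that uniqueness needs a further assumption, and Theorem \ref{t:monge} suggests that this assumption should concern unordered pairs of actions.

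\appendix
\section{Examples}

\begin{example}[Concentric Pools]\label{ex:circles}
Let $\Omega=[-1,1]^2$ and $Y=[-2,2]$, and let $\phi$ have a density proportional to $1+(x_1+x_2)/2$ on the unit disc. Let $u=x_1+x_2-y$ and $V=5y-(y-|x|^2/2)^2$. The convexity condition holds strongly with $z=x$. All signals give the same $\E[y]$, so the sender minimizes $\E[(y-|x|^2/2)^2]$. Since $\E[x_1+x_2\mid |x|=r]=r^2/2$, disclosing $|x|$ achieves zero. The pools are thus circles, and larger circles induce higher actions.

If instead $V=y(1+|x|^2)$ and $\phi$ is uniform on the unit circle, the condition still holds strongly and $\phi$ is atomless, but every signal is optimal.
\end{example}

\begin{example}[Two Actions]\label{ex:two}
Keep the prior on the disc. Let $Y=\Omega$, $u=x-y$, and $V=5s-(s-|x|^2/2)^2$, where $s=y_1+y_2$. Then $V_{y_j}=5-2s+|x|^2$ is positive, and the convexity condition holds strongly with $z=x$. As before, disclosing $|x|$ is optimal, and it gives $y_1=y_2$. By symmetry, also disclosing the sign of $x_1-x_2$ leaves $s$ unchanged. This second signal is therefore optimal too, and it gives $y_1\neq y_2$ almost surely. A mixture of the two outcomes is optimal and not deterministic.
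\end{example}

\begin{example}[Twist without Uniqueness]\label{ex:twist}
Let $\Omega=Y=[-1,1]$ and $u=s+s^2/8$, where $s=x-y$. Then $u_x=-u_y=1+s/4\ge1/2$. Take smooth functions $\ell$ and $B$ with period $1/5$ such that $|\ell|\le2$, $\ell(y)=10y$ near $[0,1/10]$, $B=0$ on $[0,1/10]$, and $B>0$ on $(1/10,1/5)$. Let
\[
V(y,x)=-(\ell(y)-x^2)^2+B(y)u_y(y,x)-Ku(y,x).
\]
Then $V_y=2\ell'(x^2-\ell)+B/4+(B'-K)u_y$.

Fix $y$, and define a linear functional on quadratics in $s$ by $\mathcal L(1)=1/32$, $\mathcal L(s)=-1/8$, and $\mathcal L(s^2)=1$. Then $\mathcal L(u)=\mathcal L(u_y)=0$, and
\[
\mathcal L(V_y)=2\ell'\Big(1-\frac y4+\frac{y^2-\ell}{32}\Big)+\frac B{128}.
\]
The term in parentheses is positive, and $B$ is bounded away from zero on $\{\ell'\le0\}$. So after multiplying $B$ by a large constant, $\mathcal L(V_y)>0$ for all $y$. Thus $V_y$, $u$, and $u_y$ form a basis of the quadratics in $x$, and the twist condition holds for all triples of distinct states. Now choose $K$ so large that $V_y>0$.

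We have $W\le0$, with equality at $\mu$ if $B(\gamma(\mu))=0$ and $x^2=\ell(\gamma(\mu))$ on $\supp\mu$. Let $\mu_{j,r}$ be the posterior on $\{-r,r\}$ that induces action $j/5+r^2/10$. It exists for $j=0$ and $r\in(0,1]$, and for $j=\pm1$ and $r\in[1/2,1]$. In all these cases $W(\mu_{j,r})=0$.

Let $\phi=\int_0^1\mu_{0,r}\df r$. Solving the receiver's first-order condition for the weights shows that $\phi$ has the smooth positive density
\[
f(x)=\frac{(1+x/10)(1-x/8-x^2/80)}{2-x^2/20}.
\]
The signal that induces $\mu_{0,r}$ with $r$ uniform is optimal. For $r\ge1/2$, the posterior $\mu_{0,r}$ is a strict mixture of $\mu_{-1,r}$ and $\mu_{1,r}$. Splitting these posteriors gives an optimal signal with a different distribution of actions.
\end{example}

\section{Proofs}

\subsection{Proof of Lemma \ref{l:cs}}
The map $\gamma$ has a closed graph, so it is continuous. We claim that for some $c>0$,
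\begin{equation}\label{e:bound}
\Big|\int u(y,x)\df\mu(x)\Big|\ge c\,|y-\gamma(\mu)|\quad\text{for all }y\in Y,\ \mu\in\Delta(X).
\end{equation}
Otherwise, the ratio of the two norms tends to zero along a sequence $(y_k,\mu_k)\to(y,\mu)$, and then $y=\gamma(\mu)$. Integrating $u_y$ along the segment from $\gamma(\mu_k)$ to $y_k$ gives $\int u(y_k,x)\df\mu_k=-(A_\mu+o(1))(y_k-\gamma(\mu_k))$. This contradicts the invertibility of $A_\mu$.

By \eqref{e:bound}, $c|\gamma(\eta)-\gamma(\mu)|\le|\int u(\gamma(\eta),x)\df(\mu-\eta)|$. So $\gamma$, and hence $W$, is Lipschitz in the Kantorovich--Rubinstein metric. Corollary 2 of \citet{DK} states that if $X$ is a compact metric space and $W$ is Lipschitz in this metric, then an optimal signal and an optimal price function exist.

(1) The function $\mu\mapsto\int p\df\mu-W(\mu)$ is continuous and non-negative, and its $\tau$-integral is zero iff $\tau$ is optimal. This proves the first sentence. For optimal $\tau$, the Borel set $\{(\mu,x):\mu\in\Lambda,\ x\in\supp\mu\}$ has probability one, and so does some $\sigma$-compact subset of it. Take the image of that subset under $(\mu,x)\mapsto(\gamma(\mu),x)$.

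(2) Fix $x\in X$. Let $y=\gamma(\mu)$, $\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\delta_x$, and $y_\varepsilon=\gamma(\mu_\varepsilon)$. Since $y_\varepsilon-y=O(\varepsilon)$, the receiver's first-order condition gives $y_\varepsilon-y=\varepsilon A_\mu^{-1}u(y,x)+o(\varepsilon)$. Therefore
\[
(1-\varepsilon)W(\mu)+\varepsilon p(x)=\int p\df\mu_\varepsilon\ge W(\mu_\varepsilon)=(1-\varepsilon)W(\mu)+\varepsilon G_\mu(x)+o(\varepsilon),
\]
so $G_\mu(x)\le p(x)$. As $\int G_\mu\df\mu=W(\mu)=\int p\df\mu$, continuity gives equality on $\supp\mu$.

(3) This follows from (2) and $\int(p-G_\mu)\df\eta=\int p\df\eta-W(\eta)$.

(4) Let $A_\mu w=v\gg0$, and split $w=w^+-w^-$ into positive and negative parts. The off-diagonal entries of $A_\mu$ are non-positive, so $0\le w^-\cdot v\le-w^-\cdot A_\mu w^-$. Hence $w^-=0$. If $w_i=0$, then $v_i\le0$, which is false. So $w\gg0$.\qed

\subsection{Proof of Theorem \ref{t:sd}}
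An average of posteriors in $\Lambda$ that induce $y$ also induces $y$ and is in $\Lambda$. Thus every finite subset of $\Gamma^*_y$ lies in the support of one such posterior.

If $\Gamma^*_y$ surrounds $x$, there is a finitely supported probability $\nu$ on $\Gamma^*_y\setminus\{x\}$ with $\int z_y\df\nu=z_y(x)$. Given $\nu$, write $\mathcal J(f)=\int f\df\nu-f(x)$. By Jensen's inequality, $\mathcal J(f)$ is zero for $y$-affine $f$ and non-negative for $y$-convex $f$. It is positive for strictly $y$-convex $f$, since $\nu$ is not a point mass.

\emph{Step 1. If also $x\in\Gamma^*_{y'}$ with $y'>y$, then}
\begin{equation}\label{e:zero}
\mathcal J\big(V(y',\cdot)-V(y,\cdot)\big)=0\quad\text{\emph{and}}\quad\mathcal J\big(u^i(y',\cdot)\big)=0\ \text{\emph{ for all }}i.
\end{equation}
Take $\mu,\mu'\in\Lambda$ with actions $y,y'$ such that $\supp\nu\subset\supp\mu$ and $x\in\supp\mu'$. Let
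\begin{equation}\label{e:D}
D=G_{\mu'}-G_\mu=\big[V(y',\cdot)-V(y,\cdot)\big]+q_{\mu'}\cdot u(y',\cdot)-q_\mu\cdot u(y,\cdot).
\end{equation}
By Lemma \ref{l:cs}(2), $D\le0$ on $\supp\nu$ and $D(x)\ge0$, so $\mathcal J(D)\le0$. But $\mathcal J(D)$ is a combination of the non-negative numbers in \eqref{e:zero}, with coefficients $1$ and $q_{\mu'}\gg0$. So all these numbers are zero.

Under the strict condition, \eqref{e:zero} is impossible, and hence $\Gamma^*$ is single-dipped.

\emph{Step 2. Under the strict condition, no active pool of $\Gamma^*$ surrounds one of its own states.} Suppose that $\Gamma^*_y$ is active and surrounds $x\in\Gamma^*_y$. Choose $\mu\in\Lambda$ with action $y$ such that $\supp\mu$ contains $x$ and $\supp\nu$, and such that the span $E$ of $u(y,\supp\mu)$ contains a vector $v>0$.

The convex cone generated by $u(y,\supp\mu)$ is all of $E$. Otherwise, some non-zero linear functional on $E$ would be non-negative on $u(y,\supp\mu)$. As $\int u(y,\cdot)\df\mu=0$, it would vanish there, a contradiction. So there is a finitely supported measure $\xi\ge0$ on $\supp\mu$ with $\int u(y,\cdot)\df\xi=-u(y,x)$. Let $m=2+\xi(X)$, and set
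\[
\mu_1=(\mu+\xi+\delta_x)/m,\qquad\mu_2=(\mu+\xi+\nu)/m.
\]
Both posteriors have support $\supp\mu$. Both induce $y$, because $u(y,\cdot)$ is $y$-affine. By Lemma \ref{l:cs}(3), both are in $\Lambda$. Let $q_1,q_2$ be their multipliers. Since $G_{\mu_1}=p=G_{\mu_2}$ on $\supp\mu$, the vector $q_2-q_1$ is orthogonal to $E$.

Now let $g=V_y(y,\cdot)+u_y(y,\cdot)q_1$. As $q_1\gg0$, each coordinate of $g$ is strictly $y$-convex, by (b) and \eqref{e:strict}. By the definition of the multipliers, $\int g\df\mu_1=0$ and $\int g\df\mu_2=A_{\mu_2}(q_2-q_1)$. Hence
\[
A_{\mu_2}(q_2-q_1)=\mathcal J(g)/m\gg0.
\]
By Lemma \ref{l:cs}(4), $q_2-q_1\gg0$. This contradicts $(q_2-q_1)\cdot v=0$.

Steps 1 and 2, with Lemma \ref{l:cs}(1), prove the second claim of the theorem. For the first claim, we break ties among optimal outcomes.

\emph{Step 3. There is a continuous $H$ such that $H(y',\cdot)-H(y,\cdot)$ is strictly $y$-convex whenever $y'>y$.} Let
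\[
H(y,x)=e^{\kappa\sum_jy_j}\sum_ke^{z^k(y,x)},\qquad
M(y,x)=\sum_ke^{z^k}\,\nabla_xz^k\,(\nabla_xz^k)^{\top}.
\]
The matrix $M$ is positive definite and continuously differentiable. Choose $\kappa$ so that $\kappa M+M_{y_j}$ is positive definite on $Y\times\Omega$ for all $j$. Then $\widetilde M(y,x)=e^{\kappa\sum_jy_j}M(y,x)$ is strictly increasing in $y$ in the positive definite order.

Let $Z$ be the Jacobian of $z_y$ at $x$. In the coordinates $z_y$, the Hessian of $H(y,\cdot)$ is $Z^{-\top}\widetilde M(y,x)Z^{-1}$. The Hessian of $H(y',\cdot)$ is at least $Z^{-\top}\widetilde M(y',x)Z^{-1}$, because each $z^k(y',\cdot)$ is $y$-convex. The difference is positive definite.

\emph{Step 4. Tie-breaking.} We use the following case of Theorem 1.4 of \citet{BG}. Let $\mathcal F$ be a family of continuous functions on a compact metric space, and let $H$ be continuous. Suppose that $\pi$ maximizes $\int H\df\pi$ among probability measures that integrate every $f\in\mathcal F$ to zero. Then $\pi$ is concentrated on a set $\Gamma$ with this property: if $\alpha$ and $\alpha'$ are finitely supported measures with the same mass and the same integrals of all $f\in\mathcal F$, and $\alpha$ is supported in $\Gamma$, then $\int H\df\alpha'\le\int H\df\alpha$.

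Let $\mathcal F$ consist of the functions $f(x)-\int f\df\phi$ for $f\in C(X)$, the functions $f(y)u^i(y,x)$ for $f\in C(Y)$, and $V$ minus the sender's value. The feasible measures on $Y\times X$ are then exactly the optimal outcomes. They form a compact set, so a maximizer $\pi$ exists. By Lemma \ref{l:cs}(1), we may take $\Gamma$ to be a Borel subset of $\Gamma^*$.

Suppose that $\Gamma_y$ surrounds $x\in\Gamma_{y'}$, with $y'>y$ and with weights $\nu$ on $\Gamma_y$. Let
\[
\alpha=\delta_y\otimes\nu+\delta_{y'}\otimes\delta_x,\qquad
\alpha'=\delta_y\otimes\delta_x+\delta_{y'}\otimes\nu.
\]
These measures have the same marginal on states. By \eqref{e:zero} and the $y$-affinity of $u(y,\cdot)$, they agree on the rest of $\mathcal F$ as well. But $\int H\df(\alpha'-\alpha)=\mathcal J(H(y',\cdot)-H(y,\cdot))>0$, a contradiction. So $\pi$ is single-dipped.\qed

\subsection{Proof of Remark \ref{r:scalar}}
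With $z=u$, a differentiable $f$ is (strictly) $y$-convex iff $f'(x)/u_x(y,x)$ is (strictly) increasing. This gives (b). Part (a) and the strict version follow from
\begin{gather*}
\frac{V_x(y',x)-V_x(y,x)}{u_x(y,x)}=\int_y^{y'}\frac{V_{yx}(t,x)}{u_x(y,x)}\df t,\qquad
\frac{u_x(y',x)}{u_x(y,x)}=\exp\int_y^{y'}\frac{u_{yx}(t,x)}{u_x(t,x)}\df t.
\end{gather*}
KCW call a set of posteriors (strictly) single-dipped if $\gamma(\mu_1)\ge(>)\,\gamma(\mu_2)$ whenever a state in $\supp\mu_2$ lies strictly between two states in $\supp\mu_1$. Since $u_x>0$, any pool with two states is active. So if $\Gamma^*$ is strictly single-dipped, then $\Lambda$ is strictly single-dipped in their sense.

Now let an optimal outcome $\pi$ be concentrated on a single-dipped set $\Gamma$, and let $\tau$ be the law of the conditional distribution $\pi_y$. Each posterior in $\supp\tau$ is a limit of posteriors $\pi_y$ with $\gamma(\pi_y)=y$ and $\pi_y(\Gamma_y)=1$. A violation of KCW's weak property in $\supp\tau$ consists of strict inequalities, so it would produce a violation in $\Gamma$. Thus $\tau$ is an optimal single-dipped signal.\qed

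\subsection{Proof of Theorem \ref{t:monge}}
(1) Define $P=\max_{\mu\in\Lambda}G_\mu$ on $\Omega$. By Lemma \ref{l:cs}(2), $P\le p$ on $X$, and $P=G_\mu=p$ on $\supp\mu$ for each $\mu\in\Lambda$. The multipliers are bounded, so $P+C|x|^2$ is convex for large $C$. The points where a convex function on an open convex subset of $\R^n$ is not differentiable are covered by countably many Lipschitz hypersurfaces \citep{Z}. Hence the set $N$ of points that are on the boundary of $\Omega$, or at which $P$ is not differentiable, is negligible.

Let $x\notin N$ lie in the supports of $\mu,\mu'\in\Lambda$, with actions $y<y'$. Both $G_\mu$ and $G_{\mu'}$ touch $P$ from below at $x$. So the function $D$ in \eqref{e:D} satisfies $D(x)=0$ and $\nabla D(x)=0$. Since $D$ is strictly $y$-convex, $D>0$ on $\Omega\setminus\{x\}$. Thus $G_\mu<G_{\mu'}\le p$ on $X\setminus\{x\}$, and Lemma \ref{l:cs}(3) gives $\Gamma^*_y=\{x\}$. In particular, $\mu=\delta_x$ and $y=\gamma(\delta_x)$.

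(2) Write $\gamma_0(x)=\gamma(\delta_x)$. Let $R$ be the set of states outside $N$ that belong to more than one pool of $\Gamma^*$. By part (1), each $x\in R$ has $\delta_x\in\Lambda$ and $\Gamma^*_{\gamma_0(x)}=\{x\}$. We show that $R$ is $\phi$-null.

Suppose first that $\phi$ has a density. The set $X_0=\{x:\delta_x\in\Lambda\}$ is compact. Let $R_0$ be the set of $x\in X_0$ that share their value of $\gamma_0$ with no other point of $X_0$. Its complement in $X_0$ is $\sigma$-compact, so $R_0$ is Borel. Moreover, $R\subset R_0$. By the implicit function theorem, $\gamma_0$ locally agrees with a $C^1$ function with gradient $-\nabla_xu/u_y\ne0$. Use this function as the first of $n$ local coordinates. Then $R_0$ meets each slice on which the first coordinate is constant at most once. Since $n\ge2$, Fubini's theorem shows that $R_0$ is Lebesgue-null.

Suppose next that the condition holds strongly. For $x\in R$, the function $D$ from part (1), with $\mu=\delta_x$, satisfies $D(\tilde x)\ge|\tilde x-x|^2/k$ on $\Omega$ for some integer $k$. Let $R_k$ be the set of $x\in R$ for which $k$ works. Take $x,\tilde x\in R_k$, and let $y=\gamma_0(x)$, $\tilde y=\gamma_0(\tilde x)$, and $q=q_{\delta_x}$. Using $p(\tilde x)=V(\tilde y,\tilde x)$ and $u(\tilde y,\tilde x)=0$, we get
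\[
\frac{|\tilde x-x|^2}k\le p(\tilde x)-G_{\delta_x}(\tilde x)=\int_y^{\tilde y}\big[V_y(t,\tilde x)+qu_y(t,\tilde x)\big]\df t\le C|\tilde y-y|\,|\tilde x-x|.
\]
The last inequality holds, with a uniform $C$, because $V_y+qu_y$ is Lipschitz and vanishes at $(y,x)$, and $\gamma_0$ is Lipschitz. So $\gamma_0$ has a Lipschitz inverse on $R_k$, and $R_k$ lies on a Lipschitz curve. Since $n\geq2$, $R$ is negligible.

In both cases, $N\cup R$ is contained in a Borel $\phi$-null set. Take two optimal outcomes. Their average is concentrated on a $\sigma$-compact subset of $\Gamma^*$. Over the states outside the null set, this subset is the graph of a Borel function from states to actions. Both outcomes are concentrated on this graph and have marginal $\phi$. So they are equal and deterministic.\qed

\subsection{Proof of Theorem \ref{t:unique}(1)}
Each pool has at most two states. Since $u_x>0$, each action is induced by at most one posterior in $\Lambda$. Write $a(\mu)=\min\supp\mu$ and $b(\mu)=\max\supp\mu$. By Assumption \ref{a:foc} and $u_x>0$, the function $\gamma_0(x)=\gamma(\delta_x)$ is strictly increasing on $X$, and $\gamma_0(a(\mu))\le\gamma(\mu)\le\gamma_0(b(\mu))$.

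Let $\mu,\mu'\in\Lambda$ with $\gamma(\mu)<\gamma(\mu')$. Then $a(\mu)<b(\mu')$. It follows that $b(\mu)\le b(\mu')$, as otherwise the pool of $\mu$ would surround $b(\mu')$. Let $S_1$ be the set of states that equal $b(\mu)$ for two different $\mu\in\Lambda$. Each such state is associated with the open interval between the two actions. By the monotonicity just shown, these intervals are disjoint, so $S_1$ is countable.

Let $S_2$ be the set of states $x$ such that $\Gamma^*$ has pools $\{x^-,x\}$ and $\{x,x^+\}$ with $x^-<x<x^+$. Fix $\varepsilon>0$, and consider the states in $S_2$ for which both gaps can be taken larger than $\varepsilon$. If two of them satisfied $x<\tilde x<x+\varepsilon$, we would have $\tilde x^-<x<\tilde x<x^+$. The pools $\{\tilde x^-,\tilde x\}$ and $\{x,x^+\}$ would each surround a state of the other. Their actions differ, so this violates single-dippedness. Hence there are finitely many such states, and $S_2$ is countable.

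Let $S=S_1\cup S_2$, and let $\Lambda^\circ$ be the set of non-degenerate $\mu\in\Lambda$ with $b(\mu)\notin S$. Each $\mu\in\Lambda^\circ$ is the only posterior in $\Lambda$ whose support contains $b(\mu)$. In particular, the Borel map $b$ is injective on $\Lambda^\circ$, so it takes Borel subsets of $\Lambda^\circ$ to Borel sets, by the Lusin--Souslin theorem. For any optimal $\tau$ and Borel $E\subset\Lambda^\circ$,
\[
\phi(b(E))=\int_\Lambda\mu(b(E))\df\tau(\mu)=\int_E\mu(\{b(\mu)\})\df\tau(\mu).
\]
The last integrand is positive, so $\phi$ determines $\tau$ on $\Lambda^\circ$. If $x\in S$ is not an atom, then $\int\mu(\{x\})\df\tau=0$, so $\tau\{\mu\in\Lambda:b(\mu)=x\}=0$. As $S$ is countable, the first claim follows.

If there is no atom above $\min X$, the first claim covers all non-degenerate posteriors. The constraint $\int\mu\df\tau=\phi$ then determines $\tau$ on the degenerate ones.\qed

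\subsection{Proof of Theorem \ref{t:unique}(2)}
Translate states and actions so that the atom is at $0$. Then $\min X<0$ and $\Omega=Y\subset[-1,1]$. We construct a smooth $h\ge0$ such that $V=yx^2+h(y)$ has two optimal outcomes. Adding $Ky$ with $K$ large then makes $V_y>0$, and it changes the payoff of every signal by the same constant.

\emph{Step 1. An auxiliary problem.} Let $\phi^-$ be the prior conditional on $x\le0$, with support $X^-=X\cap[-1,0]$. For the utility $yx^2$ and the prior $\phi^-$, take an optimal signal $\tau^-$ and an optimal price function $p$, with Lipschitz constant $L$ and contact set $\Lambda^-$. The utility $y(1+x^2)$ has the same optimal signals and satisfies the strict convexity condition. So by Theorem \ref{t:sd}, every posterior in $\supp\tau^-$ has at most two states.

We claim that $c=p(0)$ is positive. By \eqref{ZP}, $c\ge0$. If $c=0$, then \eqref{ZP} at the posterior on $\{x,0\}$ with mean $y\in(x,0)$ gives $p(x)\ge yx^2$. Letting $y\uparrow0$ gives $p\ge0$. But the sender's value is negative, since $W(\mu)=\E_\mu[x]\,\E_\mu[x^2]<0$ for $\mu\ne\delta_0$. This proves the claim.

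Thus $\delta_0\notin\Lambda^-$. As $0$ is an atom, $\tau^-$ gives positive probability to posteriors with support $\{-s,0\}$, where $s>0$. Let $\sigma$ be the resulting non-zero measure over $s$. It is concentrated on the set $\Sigma$ of those $s>0$ for which some posterior in $\Lambda^-$ has this support. Define
\[
Q_t(x)=-tx^2+\frac ct(x+t)\quad(t>0),\qquad t_s=\sqrt{c/s}\quad(s>0).
\]
If $\mu\in\Lambda^-$ has support $\{-s,0\}$ and action $-t$, then $q_\mu=ts$. The equation $G_\mu(0)=c$ gives $t=t_s$ and $G_\mu=Q_{t_s}$. So for $s\in\Sigma$,
\begin{equation}\label{e:Q}
t_s<s,\qquad Q_{t_s}\le p\text{ on }X^-,\qquad Q_{t_s}(-s)=p(-s).
\end{equation}
Moreover, for every $s$ with $t_s<s$,
\begin{equation}\label{e:gap}
Q_{t_s}(-s)+s^3=(s^{3/2}-\sqrt c)^2>0.
\end{equation}

\emph{Step 2. There are an open interval $J\subset(-\infty,0)$ with $\sigma(-J)>0$ and a smooth $t:J\to(0,\infty)$ such that, for all $y\in J$,}
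\[
t(y)<-y,\qquad Q_{t(y)}\le p\text{ \emph{on} }X^-,\qquad k(y):=Q_{t(y)}(y)-y^3>0,
\]
\emph{and such that $k(-s)=p(-s)+s^3$ for all $s$ in a compact set $\Sigma_0\subset-J$ with $\sigma(\Sigma_0)>0$.}

If $\sigma$ has an atom $s$, let $J$ be a small interval around $-s$, let $t\equiv t_s$, and let $\Sigma_0=\{s\}$. The claims follow from \eqref{e:Q} and \eqref{e:gap}.

Otherwise, choose $s_1<s_2$ in $\Sigma$ with $\sigma((s_1,s_2))>0$. Let $J=(-s_2,-s_1)$ and $t(y)=t_{-y}$, and let $\Sigma_0$ be a compact subset of $\Sigma\cap(s_1,s_2)$ with positive measure. Only the inequality $Q_{t(y)}\le p$ does not follow directly from \eqref{e:Q} and \eqref{e:gap}. It is an equality at $0$. At a state $-r<0$ in $X^-$, the function $t\mapsto Q_t(-r)$ is concave and is maximized at $t_r$. If $r\notin[s_1,s_2]$, this function is monotone on $[t_{s_2},t_{s_1}]$, and the inequality follows from \eqref{e:Q} for $s_1$ and $s_2$. If $r\in[s_1,s_2]$, then $t_r<r$, and \eqref{ZP} at the posterior on $\{-r,0\}$ with mean $-t_r$ gives $Q_{t_r}(-r)\le p(-r)$.

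\emph{Step 3. The reward $h$.} Take a smooth $\theta:\R\to[0,1]$ with compact support in $J$ and $\theta=1$ on $-\Sigma_0$. We first find, for each $y\in[\min X,0]$, an affine function $a_y$ with
\begin{equation}\label{e:aff}
a_y(y)=\theta(y)k(y),\qquad yx^2+a_y(x)\le p(x)\ \text{ on }X^-,
\end{equation}
where $\theta k$ is taken to be zero outside $J$.

The function $p(x)-yx^2$ on $X^-$ is $(L+2)$-Lipschitz, and by \eqref{ZP} its convex envelope is non-negative at $y$. So it lies above an affine function that vanishes at $y$ and has slope at most $L+2$ in absolute value. For $y\in J$, it also lies above the convex function $Q_{t(y)}(x)-yx^2$, and hence above the tangent to that function at $y$, whose value at $y$ is $k(y)$. Averaging the two affine functions with weights $1-\theta(y)$ and $\theta(y)$ gives \eqref{e:aff}. The slopes of the $a_y$ are bounded by some constant $C$.

Take a smooth convex $\psi$ with $\psi=0$ on $(-\infty,-1]$ and $\psi(0)=1$. Choose $m$ so large that $cm\ge\max\{C,L+1\}$ and $\supp\theta\subset(-\infty,-1/m)$. Set
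\[
h_0(y)=c\psi(my),\qquad h=\theta k+h_0,\qquad p(x)=x^3+h_0(x)\ \text{ for }x\ge0.
\]
This extends $p$ to $X$. By convexity, $h_0(x)\ge c+cmx$ for $x\ge0$. Also, $p(x)\ge c+Lx$ on $X^-$.

\emph{Step 4. The extended $p$ satisfies \eqref{ZP} for $V=yx^2+h(y)$.} It suffices to find, for each $y\in[\min X,\max X]$, an affine $a_y$ with $a_y(y)=h(y)$ and $yx^2+a_y(x)\le p(x)$ on $X$. There are three cases.

(i) If $y\le-1/m$, use $a_y$ from \eqref{e:aff}. For $x>0$, we have $yx^2+a_y(x)\le c+Cx\le p(x)$.

(ii) If $-1/m<y<0$, let $a_y$ be the line through $(y,h_0(y))$ and $(0,c)$. Its slope is at least $cm$. For $x\ge0$, we have $yx^2+a_y(x)\le h_0(x)\le p(x)$. For $x\in X^-$, we have $yx^2+a_y(x)\le c+cmx\le p(x)$.

(iii) If $y\ge0$, let $a_y(x)=y^2(x-y)+h_0(y)+h_0'(y)(x-y)$. For $x\ge0$, the inequality follows from the convexity of $h_0$ and the identity $x^3-yx^2-y^2(x-y)=(x-y)^2(x+y)$. For $x\in X^-$, we have $yx^2\le-x$ and $a_y(x)\le c+cmx$, so $yx^2+a_y(x)\le c+(cm-1)x\le p(x)$.

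\emph{Step 5. Two optimal outcomes.} Let $\tau$ follow $\tau^-$ when $x\le0$ and disclose every $x>0$. Since $h\ge0$, it earns at least $\int p\df\phi$. By Step 4, it is optimal and its posteriors satisfy \eqref{ZP} with equality. It induces action $0$ with probability zero.

By construction, $V(x,x)=p(x)$ for $x=0$ and for $x\in-\Sigma_0$. So replacing the posteriors with support $\{-s,0\}$, for $s\in\Sigma_0$, by disclosure of the state leaves the payoff unchanged. The new signal is optimal, and it induces action $0$ with positive probability.\qed

\end{document}
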